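\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\def\ve{\varepsilon}
\def\vt{\vartheta}
\def\dd{\,\mathrm{d}}
\def\dive{\mathrm{div}\,}
\def\real{\mathbb{R}}
\def\tens{\real^{3\times 3}_{\mathrm{sym}}}
\def\Ae{\mathbf{A}_e}
\def\Ah{\mathbf{A}_h}
\def\BB{\mathbf{B}}
\def\CV{\mathcal{C}_V}
\def\DD{\mathcal{D}}
\def\KK{\mathcal{K}}
\def\nas{\nabla_s}
\def\io{\int_{\Omega}}
\def\ipo{\int_{\partial\Omega}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{hypo}[theorem]{Hypothesis}
\newtheorem{propo}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Freezing and melting in porous media:\\ existence by a fixed point argument}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
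We give a short proof of the global existence theorem of Gavioli and Krej\v c\'{\i} for water flow with Preisach hysteresis and phase transitions in a viscoelastoplastic porous solid. It rests on one application of Schauder's theorem and one level set estimate, and no limit in an approximation of the coupled system is taken. Two regularity assertions of the original statement are shown to need a correction. We also assume a Lipschitz condition that the original proof uses tacitly, and we estimate the time derivative of the caloric energy in place of that of the temperature.
\end{abstract}

\section*{Introduction}

Water that freezes in the pores of concrete or soil expands, and the resulting pressure acts back on the flow, the deformation, and the temperature. Thermomechanical models of unsaturated flow in a deformable solid were studied in \cite{ak,dkr}. Freezing and melting were added in \cite{krs}, where existence was proved in the absence of shear stresses and hysteresis. The complete system, with capillary hysteresis and elastoplasticity, was treated by Gavioli and Krej\v c\'{\i} \cite{GK}. We know of no other proof of their theorem.

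The proof in \cite{GK} uses three nested approximations (a Galerkin scheme, a fourth order regularization, and a cut-off), each followed by a passage to the limit. The pressure is bounded by an anisotropic estimate followed by a Moser iteration from \cite{gk21}, and a second iteration raises the integrability of the temperature. We replace these steps by four observations.

\begin{enumerate}
\item If a large multiple of the time derivative is added to both sides of the mass balance, the hysteresis term can be treated as a given right-hand side. Only a heat equation with constant coefficients remains to be solved. This is the idea of Campanato's near operators \cite{camp} and of the linearization of the Richards equation in \cite{prk}.
\item The temperature can be cut off in norm, as in Schaefer's argument \cite{sch}. This cut-off and a pointwise cut-off of the pressure both turn out to be inactive.
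\item A shifted Preisach potential is controlled by the present value of the pressure. With it, the De Giorgi--Stampacchia method shows that a pressure cut off at height $R$ is at most $CR^{29/30}$.
\item A bounded pressure has its gradient in $L^4$. The heat source is then in $L^2$, and one test function puts the temperature in $L^{10}$.
\end{enumerate}

From \cite{GK} we keep the Kirchhoff transforms, the contraction argument for the momentum balance, the energy estimate, and the estimate of Dafermos type \cite{daf}. Our shifted potential is a variant of the nonlinear energies in \cite[Section 2]{GK}. All these steps are proved below, and no result of \cite{GK} or \cite{gk21} is invoked.

Our statement is not literally \cite[Theorem 3.3]{GK}. Two regularity assertions made there are false for general admissible data. We give counterexamples and prove both assertions under the missing conditions on the data. In two further points we obtain what the argument of \cite{GK} addresses, which is less than what is printed: we assume a Lipschitz condition on the relaxation coefficient, and our bound on a time derivative concerns the caloric energy $\CV(\theta)$ rather than the temperature $\theta$. Remark \ref{rem} gives the details.

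The text is organized as follows. Section \ref{mod} recalls the model, Section \ref{hys} treats the hysteresis operators, and Section \ref{sta} contains the hypotheses and the main Theorem \ref{t1}. A cut-off system is solved in Section \ref{cut}, its solutions are estimated in Section \ref{est}, and the proof is concluded in Section \ref{fin}.

\section{The model}\label{mod}

Let $\Omega\subset\real^3$ be a bounded connected domain of class $C^{1,1}$ with outer normal $n$, and put $Q=\Omega\times(0,T)$, $\Sigma=\partial\Omega\times(0,T)$. The unknowns are the capillary pressure $p$, the displacement $u$, the absolute temperature $\theta$, and the liquid fraction $\chi\in[0,1]$. We abbreviate
\[
\ve=\nas u=\tfrac12(\nabla u+\nabla u^T),\qquad d=\dive u,\qquad \rho=\chi+\rho^*(1-\chi)\in[\rho^*,1],
\]
where $\rho^*\in(0,1)$ is the density ratio of ice and water. The permeability $\mu$ and the heat conductivity $\kappa$ enter through
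\[
M(p)=\int_0^p\mu(s)\dd s,\qquad K(\theta)=\int_0^\theta\kappa(s)\dd s .
\]
The balances of mass, momentum, and energy and the phase dynamics of \cite{GK} read
\begin{align}
\big(\rho(G[p]+d)\big)_t-\Delta M(p)&=0,\label{e1}\\
-\dive(\BB\ve_t+P[\ve])+\nabla\big(p\rho+\beta(\theta-\theta_c)\big)&=g,\label{e2}\\
\CV(\theta)_t-\Delta K(\theta)&=\Gamma,\label{e3}\\
\gamma(\theta,d)\chi_t+\partial I_{[0,1]}(\chi)&\ni F.\label{e4}
\end{align}
Here $I_{[0,1]}$ is the indicator function of $[0,1]$. The driving force $F$, the dissipation rate $\DD$, and the heat source $\Gamma$ are
\begin{align}
F&=(1-\rho^*)\big(pG[p]-U[p]+pd\big)+L\Big(\frac{\theta}{\theta_c}-1\Big),\label{F}\\
\DD&=\BB\ve_t:\ve_t+\|D_P[\ve]_t\|_*+\mu(p)|\nabla p|^2+\rho|D[p]_t|+\gamma(\theta,d)\chi_t^2,\label{D}\\
\Gamma&=\DD-\theta\Big(\frac{L}{\theta_c}\chi_t+\beta d_t\Big).\label{Gam}
\end{align}
The latent heat $L>0$, the melting temperature $\theta_c>0$, and the expansion coefficient $\beta$ are constants. The operators $G,U,D,P,D_P$ are defined in the next section. We prescribe
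\begin{gather}
(p,u,\theta,\chi)(\cdot,0)=(p^0,u^0,\theta^0,\chi^0)\quad\text{in }\Omega,\label{ini}\\
u=0,\qquad \nabla M(p)\cdot n=\alpha(p^*-p),\qquad \nabla K(\theta)\cdot n=\omega(\theta^*-\theta)\quad\text{on }\Sigma.\label{bc}
\end{gather}

\section{Hysteresis operators}\label{hys}

\subsection{Capillarity}

For $p\in W^{1,1}(0,T)$ and $r>0$, the play $\xi_r=\xi_r[p]\in W^{1,1}(0,T)$ is the solution of
\[
|p-\xi_r|\le r,\qquad (\xi_r)_t\,(p-\xi_r-s)\ge0\quad\text{a.\,e. for all }|s|\le r,
\]
with $\xi_r(0)=\max\{p(0)-r,\min\{0,p(0)+r\}\}$. We use its basic properties \cite{kb}. The map $p\mapsto\xi_r[p]$ is odd and $1$-Lipschitz in the maximum norm, and at almost every time
\begin{equation}\label{play}
\text{either }(\xi_r)_t=0,\qquad\text{or }(\xi_r)_t=p_t\ \text{ and }\ p-\xi_r=r\,\mathrm{sign}\,p_t .
\end{equation}

\begin{hypo}\label{hpsi}
The Preisach density $\psi$ is measurable and satisfies $0\le\psi(r,s)\le\psi^*(r)$ with $\int_0^\infty(1+r^2)\psi^*(r)\dd r<\infty$. The numbers $C_\psi^\pm=\int_0^\infty\!\int_0^\infty\psi(r,\pm s)\dd s\dd r$ lie in $(0,\frac12)$. The function $f:\real\to(C_\psi^-,1-C_\psi^+)$ is of class $C^1$, and $f^\flat(1+|s|)^{-1-\nu}\le f'(s)\le f^\sharp$ with constants $f^\flat,f^\sharp>0$ and $\nu\in(0,\frac12]$.
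\end{hypo}

The saturation, its potential, and its dissipation operator are
\begin{gather*}
G[p]=f(p)+\int_0^\infty\!\!\int_0^{\xi_r}\psi(r,s)\dd s\dd r,\qquad
D[p]=\int_0^\infty\!\!\int_0^{\xi_r}r\,\psi(r,s)\dd s\dd r,\\
U[p]=\int_0^psf'(s)\dd s+\int_0^\infty\!\!\int_0^{\xi_r}s\,\psi(r,s)\dd s\dd r .
\end{gather*}

\begin{propo}\label{pprei}
Under Hypothesis \ref{hpsi} the following holds, with constants $c,C>0$ independent of $p$ and $k$.
\begin{itemize}
\item[\rm(i)] $0\le G[p]\le1$ and $0\le U[p]\le C(1+|p|)$ at every time. Both operators are Lipschitz continuous on bounded sets in the maximum norm.
\item[\rm(ii)] Almost everywhere, $G[p]_t$ equals $p_t$ times a factor in $[f'(p),C]$, and
\[
pG[p]_t=U[p]_t+|D[p]_t|,\qquad |D[p]_t|\le C|p_t| .
\]
\item[\rm(iii)] Let $k\ge|p(0)|$ and $y=(p-k)^+$. There is $U_k\in W^{1,1}(0,T)$ such that
\[
yG[p]_t\ge (U_k)_t\ \text{ a.\,e.},\qquad c(1+|p|)^{-3/2}y^2\le U_k\le 2y .
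\]
\end{itemize}
\end{propo}

\begin{proof}
The first integral in $U[p]$ lies in $[0,|p|]$. In the second we have $|s|\le|p|+r$, so that $|s|\le2|p|$ or $|s|\le2r$. These two regions contribute at most $2|p|$ and $2\int_0^\infty r^2\psi^*\dd r$. The rest of (i) is immediate from the definitions, and (ii) follows by differentiating and using \eqref{play}. For (iii) put
\[
U_k=\int_k^pf'(s)(s-k)^+\dd s+\int_0^\infty\!\!\int_0^{\xi_r}(s-r-k)^+\psi(r,s)\dd s\dd r .
\]
We have $(\xi_r-r-k)^+\le y$, with equality whenever $(\xi_r)_t<0$, by \eqref{play}. Hence $(\xi_r)_t(\xi_r-r-k)^+\le(\xi_r)_t\,y$, which gives the differential inequality. Both terms of $U_k$ lie in $[0,y]$, and the first is at least $\frac12f^\flat(1+|p|)^{-3/2}y^2$.
\end{proof}

\subsection{Plasticity}

Let $Z\subset\tens$ be closed and convex with nonempty interior and $0\in Z$. Let $\Ae,\Ah$ be symmetric positive definite tensors. For $\ve\in W^{1,1}(0,T;\tens)$ one sets $P[\ve]=\Ah\ve+\sigma$, where
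\[
\sigma\in Z,\qquad(\ve_t-\Ae^{-1}\sigma_t):(\sigma-\tilde\sigma)\ge0\quad\text{a.\,e. for all }\tilde\sigma\in Z,
\]
and $\sigma(0)$ is the projection of $\ve(0)$ onto $Z$. This problem is uniquely solvable \cite{kb}, and
\begin{equation}\label{stop}
|\sigma_t|\le C|\ve_t|,\qquad |\sigma_1-\sigma_2|(t)\le C\Big(|\ve_1-\ve_2|(0)+\int_0^t|(\ve_1-\ve_2)_t|\dd\tau\Big).
\end{equation}
Put $D_P[\ve]=\ve-\Ae^{-1}\sigma$ and $U_P[\ve]=\frac12\Ah\ve:\ve+\frac12\Ae^{-1}\sigma:\sigma$, and let $\|\cdot\|_*$ be the support function of $Z$. The variational inequality says that
\begin{equation}\label{enep}
0\le\|D_P[\ve]_t\|_*=\sigma:(\ve_t-\Ae^{-1}\sigma_t)=P[\ve]:\ve_t-U_P[\ve]_t .
\end{equation}

\section{Statement of the problem}\label{sta}

Let $X=W^{1,2}(\Omega)$ and $X_0=W^{1,2}_0(\Omega;\real^3)$, and let $\langle\cdot,\cdot\rangle$ be the duality between $X'$ and $X$. We omit the measures in integrals over $\Omega$, $\partial\Omega$, $Q$, and $\Sigma$. The weak form of \eqref{e1}--\eqref{e3}, \eqref{bc} is
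\begin{align}
\io\big(\rho(G[p]+d)\big)_t\,\phi+\io\nabla M(p)\cdot\nabla\phi&=\ipo\alpha(p^*-p)\phi,\label{w1}\\
\io(\BB\ve_t+P[\ve]):\nas\varphi-\io\big(p\rho+\beta(\theta-\theta_c)\big)\dive\varphi&=\io g\cdot\varphi,\label{w2}\\
\langle\CV(\theta)_t,\zeta\rangle+\io\nabla K(\theta)\cdot\nabla\zeta&=\io\Gamma\zeta+\ipo\omega(\theta^*-\theta)\zeta\label{w3}
\end{align}
for a.\,e.\ $t$ and all $\phi,\zeta\in X$, $\varphi\in X_0$. The inclusion \eqref{e4} is required a.\,e.\ in $Q$. The following assumptions are those of \cite[Hypothesis 3.1]{GK}.

\begin{hypo}\label{h1}
Hypothesis \ref{hpsi} holds, $P$ is as in Section \ref{hys}, and:
\begin{itemize}
\item[\rm(i)] $\Ae,\Ah,\BB$ are constant symmetric positive definite fourth order tensors;
\item[\rm(ii)] $g\in W^{1,2}(0,T;L^2(\Omega;\real^3))$, and $g=-\nabla\widehat G$ with $\widehat G\in L^4(Q)$;
\item[\rm(iii)] $\alpha\in W^{1,\infty}(\partial\Omega)$ and $\omega\in L^\infty(\partial\Omega)$ are nonnegative with positive integrals;
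\item[\rm(iv)] $p^*,\theta^*\in L^\infty(\Sigma)$, $p^*_t,\theta^*_t\in L^2(\Sigma)$, and $\theta^*\ge\bar\theta$ for a constant $\bar\theta>0$;
\item[\rm(v)] $p^0\in W^{2,2}(\Omega)$, $u^0\in X_0\cap W^{1,4}$, $\theta^0\in X\cap L^\infty(\Omega)$, $\theta^0\ge\bar\theta$, and $\chi^0$ is measurable with values in $[0,1]$;
\item[\rm(vi)] $\mu$, $c_V=\CV'$, $\kappa$, $\gamma$ are continuous, and for $p,d\in\real$, $\theta\ge0$,
\begin{gather*}
\mu(p)\ge\mu^\flat,\qquad c^\flat(1+\theta^b)\le c_V(\theta)\le c^\sharp(1+\theta^{\hat b}),\\
\kappa^\flat(1+\theta^{1+a})\le\kappa(\theta)\le\kappa^\sharp(1+\theta^{1+\hat a}),\\
\gamma^\flat(1+\theta+d^2)\le\gamma(\theta,d)\le\gamma^\sharp(1+\theta+d^2),
\end{gather*}
with positive constants and with exponents
\[
\tfrac12\le b<\hat b<1,\qquad 0<a<1-b,\qquad a<\hat a<\frac{(8+3a+2b)(1+b)}{7-2b}.
\]
\end{itemize}
\end{hypo}

We also need the rate $F/\gamma$ to be Lipschitz continuous in $d$, and we assume:
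\begin{equation}\tag{L}\label{L}
d\mapsto\frac{1+\theta}{\gamma(\theta,d)}\quad\text{and}\quad d\mapsto\frac{d}{\gamma(\theta,d)}\quad\text{are Lipschitz, uniformly in }\theta\ge0 .
\end{equation}
This holds, for instance, if $|\partial_d\gamma|\le C\gamma$.

\begin{theorem}\label{t1}
Let Hypothesis \ref{h1} and \eqref{L} hold. Then \eqref{w1}--\eqref{w3}, \eqref{e4}, \eqref{ini} has a solution with the following properties.
\begin{itemize}
\item $p\in L^\infty(Q)$, $|\nabla p|\in L^4(Q)$, and $p_t,\Delta M(p)\in L^2(Q)$. Moreover, $M(p)\in L^2(0,T;W^{2,2}(\Omega))$ if $\alpha p^*\in L^2(0,T;W^{1/2,2}(\partial\Omega))$.
\item $\nas u\in L^2(\Omega;C([0,T];\tens))$. We have $u_t\in L^q(0,T;X_0\cap W^{1,q})$ for $q\le4$, and for every $q\le10$ such that $u^0\in W^{1,q}$ and $\widehat G\in L^q(Q)$.
\item $0\le\theta\in L^{10}(Q)$, $\theta,K(\theta)\in L^2(0,T;X)$, and $\CV(\theta)_t\in L^2(0,T;X')$.
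\item $0\le\chi\le1$, $\chi_t\in L^\infty(Q)$, and $\chi\in L^q(\Omega;C[0,T])$ for all $q<\infty$.
\end{itemize}
\end{theorem}

\begin{remark}\label{rem}
We compare this with \cite[Theorem 3.3]{GK}.

(a) \emph{Exponents.} The assertions on $\theta$ and $u_t$ are stated there for $q<\bar q:=(8+3a+2b)(4+b)/(7-2b)$, and \eqref{w3} is stated for $\zeta\in W^{1,q^*}(\Omega)$ with some $q^*>2$. Since $a<1-b$ and $\frac12\le b<1$,
\begin{equation}\label{expo}
\frac{27}4<\bar q<\frac{(11-b)(4+b)}{7-2b}<10,\qquad \hat a<\bar q\,\frac{1+b}{4+b}<4 .
\end{equation}
So our exponents cover the whole range, and every $q^*\ge2$ is allowed.

(b) \emph{The condition on $\alpha p^*$ is necessary.} It is absent from \cite{GK}. However, if any solution has $M(p)\in L^2(0,T;W^{2,2}(\Omega))$, then $\alpha p^*=\alpha p+\nabla M(p)\cdot n$ belongs to $L^2(0,T;W^{1/2,2}(\partial\Omega))$, because $\alpha$ and $n$ are Lipschitz. This fails for $\alpha=1$ and any time-independent $p^*\in L^\infty(\partial\Omega)\setminus W^{1/2,2}(\partial\Omega)$.

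(c) \emph{The conditions on $u^0$ and $\widehat G$ cannot be dropped.} They too are absent from \cite{GK}. Let $Z$ be bounded, $4<q<\bar q$, and suppose that a solution has $p,\theta,|\nabla u_t|\in L^q(Q)$. If $g=0$, then \eqref{w2} is an elliptic system for $u(t)$ with tensor $\Ah$ and data in $L^q$. By (T1) below, $u\in W^{1,q}(0,T;W^{1,q})$, which forces $u^0\in W^{1,q}$. If instead $u^0=0$, then \eqref{w2} forces $\nabla\widehat G\in L^q(0,T;W^{-1,q})$, which does not follow from (ii) when $q>6$.

(d) \emph{The time derivative.} The printed statement has $\theta_t$ in $L^2(0,T;W^{-1,q^*})$, where the last space is used as the dual of $W^{1,q^*}$. In \cite[Subsection 5.9]{GK} this is read off from \eqref{w3}, which contains only $\CV(\theta)_t$. We prove the assertion for $\CV(\theta)_t$ and make no claim for $\theta_t$ itself.

(e) \emph{Condition \eqref{L}.} It is not listed in \cite{GK}, but the proof there relies on the Lipschitz continuity of $F/\gamma$ in both $d$ and $\theta$. In Subsection 4.4, and again in Section 6, the difference of two rates is bounded by the differences of their arguments. (The additive constant printed in that bound must be omitted to obtain Cauchy sequences.) We need Lipschitz continuity only in $d$, and only in Lemma \ref{lmech}. We do not know whether a solution exists when $\gamma$ is merely continuous in $d$.
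\end{remark}

We write $|\cdot|_q$ and $|\cdot|_{k;q}$ for the norms of $L^q(\Omega)$ and $W^{k,q}(\Omega)$, $\|\cdot\|_{q,s}$ for the norm of $L^s(0,T;L^q(\Omega))$, and $\|\cdot\|_q=\|\cdot\|_{q,q}$. Positive constants $c,C$ depend only on the data, and $C_R$ may also depend on the cut-off height $R$. We normalize $\widehat G(t)$ to have mean zero, so that $\|\widehat G\|_{2,\infty}\le C$.

Besides the inequalities of Sobolev, Poincar\'e, and Korn, we use the H\"older inequality
\begin{equation}\label{par}
\|y\|_{10/3}^{10/3}\le\|y\|_{2,\infty}^{4/3}\,\|y\|_{6,2}^2
\end{equation}
and the following classical results.
\begin{itemize}
\item[(T1)] For $2\le q<\infty$ and $\Xi\in L^q(\Omega;\tens)$, the solution $w\in X_0$ of $\io\BB\nas w:\nas\varphi=\io\Xi:\nas\varphi$, $\varphi\in X_0$, satisfies $|w|_{1;q}\le C|\Xi|_q$; see \cite{dm}.
\item[(T2)] The weak solution of $w-\Delta w=f_0$, $\nabla w\cdot n=f_1$ satisfies $|w|_{2;2}\le C(|f_0|_2+\|f_1\|_{W^{1/2,2}(\partial\Omega)})$; see \cite{gri}. If $f_0=0$, it satisfies $|w|_{1;4}\le C\|f_1\|_{L^\infty(\partial\Omega)}$; see \cite{sim}.
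\item[(T3)] Let $\Phi\ge0$ be convex and lower semicontinuous on a Hilbert space $\mathcal H$, with $\Phi(e^0)<\infty$. For $\ell\in L^2(0,T;\mathcal H)$ the problem $e_t+\partial\Phi(e)\ni\ell$, $e(0)=e^0$, has a unique solution in $W^{1,2}(0,T;\mathcal H)$, and $\|e_t\|\le\|\ell\|+\Phi(e^0)^{1/2}$ in the norm of $L^2(0,T;\mathcal H)$; see \cite[Theorem 3.6]{bre}.
\item[(T4)] If $m\ge0$ is nonincreasing and $m(l)\le A(l-k)^{-s}m(k)^{1+\delta}$ for $l>k\ge k_0$, with $s,\delta>0$, then $m$ vanishes at $k_0+2^{1+1/\delta}(A\,m(k_0)^\delta)^{1/s}$; see \cite[Chapter II, Lemma B.1]{ks}.
\end{itemize}

If $v\in X$ has $\Delta v\in L^2(\Omega)$ and $|\nabla v\cdot n|\le j$ on $\partial\Omega$ for a constant $j$, then
\begin{equation}\label{neu}
|\nabla v|_4\le CS,\qquad|\nabla v|_4^2\le CS\,(|v|_\infty+j),\qquad\text{where }S=|\Delta v|_2+|v|_2+j .
\end{equation}
Indeed, (T2) gives $v=v_1+v_2$ with $|v_1|_{2;2}\le CS$ and $|v_2|_\infty+|v_2|_{1;4}\le Cj$. The first bound follows from the Sobolev embedding. The second follows from the Gagliardo--Nirenberg inequality $|\nabla v_1|_4^2\le C|v_1|_\infty|v_1|_{2;2}$.

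\section{Cut-off system}\label{cut}

We normalize $\CV(0)=0$ and extend $\CV$ and $K$ to odd functions. Then $M$, $\CV$, $K$ are increasing bijections of $\real$ with Lipschitz inverses. The function $E=\CV\circ K^{-1}$ is Lipschitz because $c_V\le C\kappa$. By Hypothesis \ref{h1}\,(vi) and \eqref{expo},
\begin{equation}\label{gro}
|\CV(\theta)|\ge c|\theta|^{3/2},\qquad c\,\theta^2\le|K(\theta)|\le C(1+\theta^6).
\end{equation}
The space $Y=L^2(0,T;W^{3/4,2}(\Omega))$ is an interpolation space between $L^2(Q)$ and $L^2(0,T;X)$, and its elements have traces in $L^2(\Sigma)$.

Put $k_0=\max\{|p^0|_\infty,\|p^*\|_{L^\infty(\Sigma)}\}$, fix $R\ge k_0+1$ and $N\ge1$, and let
\[
\pi(v)=\max\{-R,\min\{M^{-1}(v),R\}\}.
\]
The new unknowns are $v,u,z,\chi$. They determine
\[
p=\pi(v),\quad w=v-M(p),\quad\theta=K^{-1}(z),\quad\lambda=\frac N{\max\{N,\|z\|_Y\}},\quad\vt=K^{-1}(\lambda z^+).
\]
Note that $0\le\vt\le\theta^+$ in $Q$ and on $\Sigma$, and that $\nabla v\cdot\nabla p=\mu(p)|\nabla p|^2$.

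\emph{From now on, $\theta$ is replaced by $\vt$ in \eqref{w2} and \eqref{e4}--\eqref{Gam}.} The cut-off system consists of \eqref{w2}, \eqref{e4}, and
\begin{align}
\io\big(\rho(G[p]+d)+w\big)_t\,\phi+\io\nabla v\cdot\nabla\phi&=\ipo\alpha(p^*-p)\phi,\label{c1}\\
\langle E(z)_t,\zeta\rangle+\io\big(\nabla z\cdot\nabla\zeta+(1-\lambda)z\zeta\big)&=\io\Gamma\zeta+\ipo\omega(\theta^*-\vt)\zeta\label{c3}
\end{align}
for $\phi,\zeta\in X$. The initial values are $v(0)=M(p^0)$, $E(z)(0)=\CV(\theta^0)$, $u(0)=u^0$, $\chi(0)=\chi^0$. If $|p|<R$, $z\ge0$, and $\lambda=1$, this is the original problem.

\begin{propo}\label{p1}
The cut-off system has a solution with $v\in L^\infty(0,T;X)$, $z\in L^2(0,T;X)$, $E(z)_t\in L^2(0,T;X')$, $\Gamma\in L^2(0,T;L^{4/3}(\Omega))$, with $(u,\chi)$ as in Lemma \ref{lmech}, and with
\begin{equation}\label{vt}
\|v_t\|_2+\|\Delta v\|_2\le C_R(1+\|\vt\|_2).
\end{equation}
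\end{propo}

We solve three decoupled problems and then combine them.

\subsection{Displacement and phase}

\begin{lemma}\label{lmech}
Let $|p|\le R$, $p_t\in L^2(Q)$, and $0\le\vt\in L^2(Q)$. Then \eqref{w2}, \eqref{e4} has a unique solution with the given initial values and with $u_t\in L^2(0,T;X_0)$, $\chi_t\in L^\infty(Q)$. It satisfies
\begin{equation}\label{chi}
\gamma\chi_t^2=F\chi_t,\qquad|\chi_t|\le C(1+|p|),\qquad(1+|d|)|\chi_t|\le C(1+|p|+\vt).
\end{equation}
For $2\le q,s<\infty$, and with $C$ depending also on $q$ and $s$,
\begin{equation}\label{ut}
\|\nabla u_t\|_{q,s}+\|\nabla u\|_{q,\infty}+\|\sigma\|_{q,\infty}\le C\big(1+|u^0|_{1;q}+\|p\|_{q,s}+\|\vt\|_{q,s}+\|\widehat G\|_{q,s}\big).
\end{equation}
The map $(p,\vt)\mapsto(\nabla u_t,\sigma,\chi)$ is continuous from $L^2(\Omega;C[0,T])\times L^2(Q)$ to $L^2(Q)$.
\end{lemma}

\begin{proof}
Proposition \ref{pprei}\,(i) gives $|F|\le C((1+|p|)(1+|d|)+\vt)$. Hence the rate $\mathcal R=F/\gamma(\vt,d)$ obeys the two bounds claimed for $\chi_t$. By \eqref{L}, it is Lipschitz in $d$ with a constant $C_R$. For given bounded $\mathcal R$, the scalar inclusion $\chi_t+\partial I_{[0,1]}(\chi)\ni\mathcal R$, $\chi(0)=\chi^0$, has a unique solution, and by monotonicity
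\[
|\chi_1-\chi_2|(t)\le\int_0^t|\mathcal R_1-\mathcal R_2|\dd\tau .
\]
Also $\chi_t\in\{0,\mathcal R\}$ a.\,e., which gives \eqref{chi}.

Suppose that the right-hand side of \eqref{ut} is finite. Given $\tilde u$ with $\tilde u(0)=u^0$ and $\tilde u_t\in L^s(0,T;W_0^{1,q})$, compute $\chi$ with $d=\dive\tilde u$. Then define $u_t(t)$ by (T1) with
\[
\Xi=\big(p\rho+\beta(\vt-\theta_c)+\widehat G\big)\mathrm{Id}-P[\nas\tilde u].
\]
For two inputs, \eqref{stop} and the bounds above yield
\[
|(u_1-u_2)_t(t)|_{1;q}\le C_R\int_0^t|(\tilde u_1-\tilde u_2)_t|_{1;q}\dd\tau .
\]
So $\tilde u_t\mapsto u_t$ is a contraction for an exponentially weighted norm. Its fixed point does not depend on $(q,s)$, by uniqueness for $q=s=2$. Since $0<\rho\le1$, it satisfies
\[
|u_t(t)|_{1;q}\le C\Big(1+|u^0|_{1;q}+|p(t)|_q+|\vt(t)|_q+|\widehat G(t)|_q+\int_0^t|u_t|_{1;q}\dd\tau\Big),
\]
and Gr\"onwall's lemma and \eqref{stop} give \eqref{ut}.

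Finally, let $(p_i,\vt_i)$ converge, and take $q=s=2$. For fixed $\tilde u$ the rates are bounded and converge in measure, so the contractions converge pointwise. They have a common contraction constant, so their fixed points converge. The convergence of $\sigma$ and $\chi$ follows from the Lipschitz estimates above.
\end{proof}

\subsection{Pressure}

Let $v_t\in L^2(Q)$, $p=\pi(v)$, and $w=v-M(p)$. Almost everywhere on $\{|p|<R\}$ we have $w_t=0$ and $v_t=\mu(p)p_t$. Almost everywhere on $\{|p|=R\}$ we have $p_t=0$ and $w_t=v_t$. By Proposition \ref{pprei}\,(ii), $\rho G[p]_t+w_t$ is therefore $v_t$ times a factor in an interval $[\delta,\Lambda]$, where $0<\delta\le1\le\Lambda$ depend only on $R$ and the data. Thus
\begin{equation}\label{near}
|\Lambda v_t-\rho G[p]_t-w_t|\le(\Lambda-\delta)|v_t| .
\end{equation}

\begin{lemma}\label{lpre}
For $H\in L^2(Q)$ there is a unique $v\in L^\infty(0,T;X)$ with $v_t\in L^2(Q)$, $v(0)=M(p^0)$, and
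\begin{equation}\label{lin}
\io(\Lambda v_t\phi+\nabla v\cdot\nabla\phi)+\ipo\alpha(\pi(v)-p^*)\phi=\io H\phi\qquad\text{for all }\phi\in X .
\end{equation}
It satisfies $\Lambda\|v_t\|_2\le\|H\|_2+C_R$ and $\sup_t|v|_{1;2}\le C_R(1+\|H\|_2)$. If $H_i\to H$ weakly in $L^2(Q)$, then $v_i\to v$ strongly in $L^2(0,T;X)$.
\end{lemma}

\begin{proof}
Test the Galerkin approximations of \eqref{lin} by $v_t$. Since $\int_0^v\pi(s)\dd s\ge0$, an integration by parts in time in the term with $p^*$ gives
\[
\Lambda\int_0^\tau|v_t|_2^2\dd t+\frac12|\nabla v(\tau)|_2^2\le\|H\|_2\|v_t\|_2+C_R\big(1+\sup_t|v|_{1;2}\big).
\]
As $\sup_t|v|_2\le C(1+\|v_t\|_2)$, Young's inequality bounds $\|v_t\|_2$ and $\sup_t|v|_{1;2}$ by $C_R(1+\|H\|_2)$. Inserting this again, we find that $\varrho=\Lambda\|v_t\|_2$ satisfies $\varrho^2\le\|H\|_2\,\varrho+C_R(1+\|H\|_2)$. Hence $\varrho\le\|H\|_2+C_R$. The approximations are bounded in $W^{1,2}(Q)$, so they and their traces are relatively compact in $L^2$, and a subsequence converges to a solution.

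Since $\pi$ is monotone, two solutions satisfy
\[
\frac\Lambda2|(v_i-v)(\tau)|_2^2+\int_0^\tau|\nabla(v_i-v)|_2^2\dd t\le\int_0^\tau\!\!\io(H_i-H)(v_i-v)\dd t .
\]
This gives uniqueness. It also gives the last assertion, because $\{v_i\}$ is relatively compact in $L^2(Q)$.
\end{proof}

\subsection{Temperature}

Let $J:X\to X'$ be the Riesz isomorphism, $\langle Jz,\zeta\rangle=\io(\nabla z\cdot\nabla\zeta+z\zeta)$. We use the standard formulation of a filtration equation as a gradient flow in $X'$.

\begin{lemma}\label{ltem}
For $\ell\in L^2(0,T;X')$ there is a unique $z\in L^2(0,T;X)$ with $E(z)_t+Jz=\ell$ and $E(z)(0)=\CV(\theta^0)$. It satisfies
\begin{equation}\label{zest}
\|z\|_{L^2(0,T;X)}+\|E(z)_t\|_{L^2(0,T;X')}\le C\big(1+\|\ell\|_{L^2(0,T;X')}\big).
\end{equation}
If $\ell_i\to\ell$ weakly, then $z_i\to z$ strongly in $Y$.
\end{lemma}

\begin{proof}
The functional $\Psi(z)=\io\int_0^zE(s)\dd s$ is convex and differentiable on $X$, with $\Psi'(z)=E(z)$. Its conjugate $\Phi\ge0$ on the Hilbert space $X'$ therefore has $\partial\Phi(e)=\{Jz:z\in X,\ E(z)=e\}$. It is finite at $\CV(\theta^0)=E(K(\theta^0))$. So (T3) gives existence, uniqueness, and \eqref{zest}.

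If $\ell_i\to\ell$ weakly, then $e_i=E(z_i)$ is bounded in $L^2(0,T;X)\cap W^{1,2}(0,T;X')$, hence in $C([0,T];L^2(\Omega))$. By the Aubin--Lions lemma, a subsequence of $e_i$, and so of $z_i$, converges a.\,e. By \eqref{gro} we have $|z_i|^{1/2}\le C(1+e_i^2)$. Consequently
\[
\io|z_i|^{7/3}\le\Big(\io|z_i|^{1/2}\Big)^{2/3}|z_i|_6^2
\]
is bounded in $L^1(0,T)$. The subsequence thus converges in $L^2(Q)$ and, by interpolation, in $Y$. Its limit solves the problem with datum $\ell$, so the whole sequence converges.
\end{proof}

\subsection{The fixed point}

\begin{proof}[Proof of Proposition \ref{p1}]
For a number $N_1$ chosen below, consider the nonempty closed convex set
\[
\KK=\{(\bar v,\bar z)\in L^2(Q)\times Y:\ \|\bar v_t\|_2\le N_1,\ \bar v(0)=M(p^0),\ \|\bar z\|_Y\le N\}.
\]
For $(\bar v,\bar z)\in\KK$ put $\bar p=\pi(\bar v)$, $\bar w=\bar v-M(\bar p)$, and $\vt=K^{-1}(\bar z^+)$. By \eqref{gro}, $\|\vt\|_4\le C\sqrt N$. We define in turn:
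\begin{enumerate}
\item $(u,\chi)$ by Lemma \ref{lmech} with data $(\bar p,\vt)$;
\item $v$ by Lemma \ref{lpre} with $H=\Lambda\bar v_t-\big(\rho(G[\bar p]+d)+\bar w\big)_t$;
\item $z$ by Lemma \ref{ltem} with $\langle\ell,\zeta\rangle=\io(\Gamma+\bar z)\zeta+\ipo\omega(\theta^*-\vt)\zeta$.
\end{enumerate}
Here $\Gamma$ is computed from $(\bar p,u,\vt,\chi)$, except that the diffusion term is $\nabla v\cdot\nabla\pi(v)$. Set $\mathcal T(\bar v,\bar z)=(v,\lambda z)$ with $\lambda=N/\max\{N,\|z\|_Y\}$. A fixed point of $\mathcal T$ solves the cut-off system.

\emph{Invariance.} By \eqref{near}, \eqref{chi}, and \eqref{ut} with $q=s=2$,
\begin{equation}\label{inv}
\Lambda\|v_t\|_2\le\|H\|_2+C_R\le(\Lambda-\delta)\|\bar v_t\|_2+C_R(1+\|\vt\|_2).
\end{equation}
So $\mathcal T(\KK)\subset\KK$ if $N_1$ is large. At a fixed point, \eqref{inv} and $\Delta v=\Lambda v_t-H$ give \eqref{vt}.

\emph{Compactness.} The following bounds are uniform on $\KK$. By \eqref{ut}, $\nabla u_t$, $\nabla u$, and $\sigma$ are bounded in $L^4(Q)$. By \eqref{stop}, \eqref{enep}, \eqref{chi}, and Proposition \ref{pprei}, all terms of $\Gamma$ except the diffusion term are then bounded in $L^2(Q)$. For that term,
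\[
|\nabla v\cdot\nabla\pi(v)|_{4/3}\le C|\nabla v|_2|\nabla v|_4 ,
\]
which is bounded in $L^2(0,T)$ by Lemma \ref{lpre} and the first inequality in \eqref{neu}. Thus $\Gamma$ is bounded in $L^2(0,T;L^{4/3}(\Omega))$ and $\ell$ in $L^2(0,T;X')$, while $H$ is bounded in $L^2(Q)$. By Lemmas \ref{lpre} and \ref{ltem}, $\mathcal T(\KK)$ is relatively compact.

\emph{Continuity.} Let $(\bar v_i,\bar z_i)\to(\bar v,\bar z)$ in $\KK$. Then $\vt_i\to\vt$ in $L^2(Q)$ and $L^2(\Sigma)$. The inequality
\[
\max_t y^2\le2\|y\|_{L^2(0,T)}\|y_t\|_{L^2(0,T)}\quad\text{for }y(0)=0
\]
shows that $\bar p_i\to\bar p$ in $L^2(\Omega;C[0,T])$. By Proposition \ref{pprei} and Lemma \ref{lmech}, the quantities $G[\bar p]$, $U[\bar p]$, $\ve_t$, $\sigma$, $\chi$, $F$ converge strongly in $L^2(Q)$. The derivatives $G[\bar p]_t$, $U[\bar p]_t$, $\sigma_t$, $\chi_t$ are bounded there and hence converge weakly.

For the same reason $H_i\to H$ weakly. So $v_i\to v$ strongly and $\pi(v_i)\to\pi(v)$ weakly in $L^2(0,T;X)$. Now write the dissipation rate as
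\[
\BB\ve_t:\ve_t+\sigma:(\ve_t-\Ae^{-1}\sigma_t)+\nabla v\cdot\nabla\pi(v)+\rho\bar p\,G[\bar p]_t-\rho\,U[\bar p]_t+F\chi_t .
\]
Each term of $\Gamma$ is then a product of a strongly and a weakly convergent factor in $L^2(Q)$. Hence $\ell_i\to\ell$ weakly, and $z_i\to z$ in $Y$.

Schauder's theorem now provides a fixed point.
\end{proof}

\section{Estimates independent of the cut-off}\label{est}

Consider a solution from Proposition \ref{p1}. No constant in this section depends on $N$.

\subsection{Nonnegativity of the temperature}

Let $\eta$ be Lipschitz and piecewise $C^1$, and put $\hat\eta(\theta)=\int_0^\theta\eta(s)c_V(s)\dd s$. Then $\eta(\theta)$ is a Lipschitz function of $E(z)\in L^2(0,T;X)\cap W^{1,2}(0,T;X')$. It is therefore an admissible test function in \eqref{c3}, and the chain rule $\langle E(z)_t,\eta(\theta)\rangle=\frac{\mathrm d}{\mathrm dt}\io\hat\eta(\theta)$ holds.

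Take $\eta(\theta)=\min\{\theta,0\}$. Where $\theta<0$ we have $\vt=0$, so $\Gamma=\DD\ge0$ in $Q$ and $\theta^*-\vt\ge0$ on $\Sigma$. It follows that $\io\hat\eta(\theta(\tau))\le0$, that is, $\theta\ge0$. For $\eta\ge0$ we may now drop the terms with $(1-\lambda)z$ and $\omega\vt$, and we obtain
\begin{equation}\label{heat}
\io\hat\eta(\theta(\tau))+\int_0^\tau\!\!\io\kappa(\theta)\eta'(\theta)|\nabla\theta|^2\dd t
\le\io\hat\eta(\theta^0)+\int_0^\tau\!\!\io\Gamma\eta(\theta)\dd t+C\int_\Sigma\eta(\theta).
\end{equation}

\subsection{Energy estimate}

Where $w\ne0$ we have $p=R\,\mathrm{sign}\,w$ and $p_t=0$ a.\,e. Hence, for $y=p$ and for $y=(p-k)^+$ with $k\ge0$,
\begin{equation}\label{w}
w_ty=(wy)_t,\qquad wy\ge0,\qquad w(0)=0 .
\end{equation}
Proposition \ref{pprei}\,(ii) and the identity $\gamma\chi_t^2=F\chi_t$ give
\[
p\big(\rho(G[p]+d)\big)_t=\big(\rho U[p]+L\chi\big)_t+\rho|D[p]_t|+\gamma\chi_t^2-\frac L{\theta_c}\vt\chi_t+p\rho d_t .
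\]
Test \eqref{c1} by $p$ and \eqref{w2} by $u_t$, and add. Using \eqref{enep} and $\io d_t=0$, we get
\[
\frac{\mathrm d}{\mathrm dt}\io\big(\rho U[p]+L\chi+wp+U_P[\ve]\big)+\io\Gamma+\ipo\alpha(p-p^*)p=\io g\cdot u_t .
\]
Integrate in time, by parts on the right-hand side. By Korn's inequality,
\[
c|\ve(\tau)|_2^2+\int_0^\tau\!\!\io\Gamma\dd t+\frac12\int_0^\tau\!\!\ipo\alpha p^2\dd t\le C(1+\|\ve\|_{2,\infty}).
\]
On the other hand, \eqref{heat} with $\eta=1$ gives $\io\CV(\theta(\tau))\le C+\int_0^\tau\io\Gamma\dd t$. Together with \eqref{gro}, these two inequalities yield
\begin{equation}\label{ene}
\|\ve\|_{2,\infty}+\|\theta\|_{3/2,\infty}+\int_\Sigma\alpha p^2+\int_Q\Gamma\le C .
\end{equation}

\subsection{Dafermos estimate}

Since $\DD\ge c(\chi_t^2+d_t^2)$ and $0\le\vt\le\theta$, Young's inequality gives
\begin{equation}\label{GD}
\Gamma\ge\tfrac12\DD-C\theta^2 .
\end{equation}
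Choose $\eta(\theta)=1-(1+\theta)^{-a}$ in \eqref{heat}. Then $\kappa\eta'\ge c$ and $\Gamma\eta\le\Gamma+C\theta^2$, so \eqref{ene} implies $\|\nabla\theta\|_2^2\le C(1+\|\theta\|_2^2)$. The H\"older inequalities
\[
|\theta|_3^3\le|\theta|_{3/2}|\theta|_6^2,\qquad|\theta|_2^6\le|\theta|_{3/2}^4|\theta|_6^2
\]
then give $\|\theta\|_3^3+\|\theta\|_{2,6}^6\le C(1+\|\theta\|_2^2)\le C(1+\|\theta\|_3^2)$. Therefore
\begin{equation}\label{daf}
\|\theta\|_3+\|\theta\|_{2,6}+\|\nabla\theta\|_2\le C .
\end{equation}
By \eqref{ene} and \eqref{GD}, $\int_Q\DD\le C$. In particular $\|\nabla p\|_2\le C$, and \eqref{ene} and Poincar\'e's inequality give $\|p\|_2\le C$.

\subsection{Bound for the pressure}\label{ssp}

Put $h=1+|p|+\theta+|d_t|$. Since $|p|\le R$, we have $\|p\|_{2,6}^6\le CR^4\|p\|_2^2\le CR^4$. So \eqref{daf} and \eqref{ut} with $q=2$, $s=6$ yield
\begin{equation}\label{h}
\|h\|_{2,6}\le CR^{2/3}.
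\end{equation}
For $k\ge k_0$ let $y=(p-k)^+$, and let $m(k)$ be the measure of $\{p>k\}\subset Q$. By Proposition \ref{pprei}\,(iii) and \eqref{chi},
\[
y\big(\rho(G[p]+d)\big)_t\ge(\rho U_k)_t-|\rho_t|U_k-\big(|d_t|+|\rho_t|(1+|d|)\big)y\ge(\rho U_k)_t-Chy .
\]
Test \eqref{c1} by $y$, and use \eqref{w}, $U_k(0)=0$, and $(p-p^*)y\ge y^2$ on $\Sigma$. This gives
\[
\io\rho U_k(\tau)+\int_0^\tau\Big(\mu^\flat|\nabla y|_2^2+\ipo\alpha y^2\Big)\dd t\le C\int_Qhy\le C\|h\|_{2,6}\|y\|_{6,2}\,m(k)^{1/3}.
\]
Since $U_k\ge cR^{-3/2}y^2$, the Poincar\'e and Sobolev inequalities and \eqref{h} lead to
\[
R^{-3/2}\|y\|_{2,\infty}^2+\|y\|_{6,2}^2\le CR^{4/3}m(k)^{2/3}.
\]
For $l>k$ we conclude from \eqref{par} that
\[
(l-k)^{10/3}m(l)\le\|y\|_{10/3}^{10/3}\le CR^{29/9}m(k)^{10/9}.
\]
As $m(k_0)\le|Q|$, (T4) gives $p\le k_0+CR^{29/30}$.

The same argument applies to $-p$. Indeed, the play is odd, so $1-G[p]$ is the operator built from $1-f(-s)$ and $\psi(r,-s)$, applied to $-p$. Thus
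\[
\|p\|_\infty\le k_0+CR^{29/30}.
\]
We now fix $R$, independently of $N$, so large that the right-hand side is less than $R$. Then $w=0$ and $v=M(p)$. From here on, constants may depend on this $R$.

\subsection{Higher order estimates}

By \eqref{vt} and \eqref{daf}, $\|v_t\|_2+\|\Delta v\|_2\le C$. Both $v$ and $\nabla v\cdot n=\alpha(p^*-p)$ are bounded, so the second inequality in \eqref{neu} gives $|\nabla v|_4^4\le C(1+|\Delta v|_2^2)$. Hence
\begin{equation}\label{p4}
\|p_t\|_2+\|\nabla p\|_4\le C .
\end{equation}
By \eqref{ut} with $q=s=4$, the $L^4(Q)$-norms of $\nabla u_t$, $\nabla u$, and $\sigma$ are at most $C(1+\|\theta\|_4)$. This is finite by \eqref{gro}. Inspecting the terms of $\Gamma$, we obtain
\begin{equation}\label{G2}
\|\Gamma\|_2\le C(1+\|\theta\|_4^2).
\end{equation}

For $j\in\mathbb N$ choose $\eta(\theta)=\min\{\theta,j\}^5$ in \eqref{heat}, and put
\[
y=\min\{\theta,j\}^3,\qquad S=\|y\|_{2,\infty}+\|y\|_{L^2(0,T;X)}.
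\]
Then $\hat\eta\ge cy^2$, $\kappa\eta'|\nabla\theta|^2\ge c|\nabla y|^2$, and $\eta=y^{5/3}$. By \eqref{par} and the trace theorem,
\[
S^2\le C\Big(1+\|\Gamma\|_2\|y\|_{10/3}^{5/3}+\int_\Sigma y^{5/3}\Big)\le C+C(1+\|\Gamma\|_2)S^{5/3}.
\]
So $S\le C(1+\|\Gamma\|_2)^3$. Letting $j\to\infty$ and using \eqref{par} again, we find
\begin{equation}\label{t10}
\|\theta\|_{10}^3+\|\theta^3\|_{2,\infty}+\|\theta^3\|_{6,2}\le C(1+\|\Gamma\|_2)^3<\infty .
\end{equation}
Since $\|\theta\|_4\le\|\theta\|_3^{9/14}\|\theta\|_{10}^{5/14}$, the estimates \eqref{daf}, \eqref{G2}, and \eqref{t10} give $\|\theta\|_{10}\le C(1+\|\theta\|_{10}^{5/7})$. Therefore $\|\theta\|_{10}$, $\|\Gamma\|_2$, and the left-hand side of \eqref{t10} are bounded by a constant.

\section{Removal of the cut-off}\label{fin}

\begin{proof}[Proof of Theorem \ref{t1}]
Let $R$ be as in Subsection \ref{ssp}. The function $z$ solves the problem of Lemma \ref{ltem} with
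\[
\langle\ell,\zeta\rangle=\io(\Gamma+\lambda z)\zeta+\ipo\omega(\theta^*-\vt)\zeta .
\]
We have just bounded $\Gamma$ in $L^2(Q)$. By \eqref{gro}, $|z|_{3/2}\le C(1+|\theta^3|_2|\theta^3|_6)$, which is bounded in $L^2(0,T)$ by \eqref{t10}. By \eqref{daf}, $\vt\le\theta$ is bounded in $L^2(\Sigma)$. So $\ell$ is bounded in $L^2(0,T;X')$, and \eqref{zest} gives $\|z\|_Y\le C_*$ with $C_*$ independent of $N$.

Choose $N\ge C_*$. Then $\lambda=1$ and $\vt=\theta$. Since also $w=0$, the quadruple $(p,u,\theta,\chi)$ solves the original problem.

It remains to collect the regularity. For $\theta$ it is contained in Proposition \ref{p1}, \eqref{daf}, and \eqref{t10}, and for $\chi$ in \eqref{chi}. For $u$ it follows from \eqref{ut} with $s=q$, because $p$ is bounded and $\theta\in L^{10}(Q)$. For $p$ we have \eqref{vt} and \eqref{p4}. If $\alpha p^*\in L^2(0,T;W^{1/2,2}(\partial\Omega))$, then $\nabla M(p)\cdot n=\alpha p^*-\alpha p$ lies in the same space, and (T2) gives $M(p)\in L^2(0,T;W^{2,2}(\Omega))$.
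\end{proof}

\end{document}
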